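\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hdim}{H.dim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hbar}{\overline{\mathbb H}}
\newcommand{\bM}{\mathbf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\dzy}{\,\frac{|dz|^2}{y}}

\title{The dimension of quasicircles to fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Ivrii proved that the largest Hausdorff dimension of a $k$-quasicircle is
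$D(k)=1+\Sigma^2k^2+\cO(k^{8/3-\varepsilon})$, where $\Sigma^2$ is the maximal
asymptotic variance of the Beurling transform. We show that
$D(k)=1+\Sigma^2k^2+a_4k^4+o(k^4)$ for a real constant $a_4$, which is given by a
variational formula. In particular there is no cubic term, which settles a question of
Ivrii. We also obtain a non-asymptotic lower bound for $D(k)$ and a better remainder
for the integral means spectrum. The main tool is a box lemma for sawtooth regions,
which allows one to estimate dimension one scale at a time.
\end{abstract}

\section{Introduction}

A $k$-quasicircle is a curve obtained from a circle by a quasiconformal map of the plane
whose Beltrami coefficient has norm at most $k$. We write $D(k)$ for the supremum of the
Hausdorff dimensions of such curves. Becker and Pommerenke \cite{BP} found that $D(k)-1$
is comparable to $k^2$ for small $k$. Smirnov \cite{smirnov} proved the bound
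$D(k)\le 1+k^2$, which had been conjectured by Astala \cite{astala}.

The true coefficient of $k^2$ is a constant introduced by Astala, Ivrii, Per\"al\"a and
Prause \cite{AIPP}:
$$
\Sigma^2=\sup_{|\mu|\le\chi_{\mathbb D}}\ \limsup_{R\to1^+}
\frac{1}{2\pi|\log(R-1)|}\int_{|z|=R}|\mathcal S\mu(z)|^2\,|dz|,
$$
where $\mathcal S\mu(z)=-\frac1\pi\int\mu(\zeta)(\zeta-z)^{-2}\,|d\zeta|^2$ is the
Beurling transform. They showed that $0.879\le\Sigma^2\le1$, and Hedenmalm
\cite{hedenmalm} showed that $\Sigma^2<1$. Ivrii \cite{ivrii} established the expansion
\begin{equation}
\label{eq:ivrii}
D(k)=1+\Sigma^2k^2+\cO(k^{8/3-\varepsilon}),\qquad \varepsilon>0,
\end{equation}
which to our knowledge has not been improved since. He asked whether it can be continued
by a term $a_3k^3+o(k^3)$, see \cite[Section 1.6, Problem 3]{ivrii}. We prove that it
can, with $a_3=0$, and that the next term exists as well:

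\begin{theorem}
\label{main}
There is a real constant $a_4$ such that
$$
D(k)=1+\Sigma^2k^2+a_4k^4+o(k^4),\qquad k\to0.
$$
\end{theorem}

A formula for $a_4$ is given in (\ref{eq:a4}). From below, we also have an estimate with
no unspecified constants:

\begin{theorem}
\label{global}
For every $0\le k<1$,
$$
D(k)\,\ge\,1+k^2\cdot\frac{\Sigma^2-k^2}{1-\Sigma^2k^2}.
$$
Consequently, $a_4\ge-(1-\Sigma^4)>-0.23$.
\end{theorem}

\subsection{Integral means}

For a conformal map $\varphi(z)=z+\cO(1/|z|)$ of the exterior unit disk, set
$$
\beta_\varphi(p)=\limsup_{R\to1^+}
\frac{\log\int_{|z|=R}|\varphi'(z)^p|\,|dz|}{|\log(R-1)|},\qquad p\in\mathbb C.
$$
Let $B_k(p)$ be the supremum of $\beta_\varphi(p)$ over the maps that have a
$k$-quasiconformal extension. Ivrii derived (\ref{eq:ivrii}) from the relation
$B_k(p)\sim\Sigma^2k^2|p|^2/4$, which holds as $k\to0$ and $k|p|\to0$. His argument gives
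a relative error of $\cO(k+\sqrt{k|p|})$ in general, and of $\cO(k^{2/3-\varepsilon})$
for $p\in[1,2)$. We improve both:

\begin{theorem}
\label{means}
If $0<k<1$ and $k|p|\le1$, then with an absolute implied constant,
$$
B_k(p)=\frac{k^2|p|^2}{4}\Bigl(\Sigma^2+\cO\bigl(k+k|p|\bigr)\Bigr).
$$
\end{theorem}

\subsection{Outline of the argument}

Following Smirnov, we parametrize a quasicircle by a map $f$ whose Beltrami coefficient
is $ik\mu$, with $\mu$ symmetric about the real line. The distances between points of
$f(\mathbb R)$ are then even functions of $k$. When an interval is bisected, the
logarithm of the size of its image changes by $-\log2+\cO(k^2)$. Averaged over the two
halves, the coefficient of $k^2$ is a quadratic expression $q$ in $\mu$, and the largest
average of $q$ over many scales is $\Sigma^2\log2$.

Evenness by itself says little about $D(k)$, since the best $\mu$ may become more and
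more complicated as $k\to0$. In \cite{ivrii}, uniformity in $\mu$ comes from a box
lemma, which bounds averages over large boxes. The exponent $8/3$ results from choosing
the size of these boxes. We extend the box lemma to the sawtooth regions cut out by
stopping times, with an error that does not depend on the region
(Lemma~\ref{sawtooth}). This yields a bounded correction to the sizes of intervals,
after which the bound $\Sigma^2\log2$ holds at \emph{each single step}. Every step falls
short of this bound by a defect $\delta\ge0$. A defect costs $k^2\delta$, while all
remaining effects have order $k^4$. The constant $a_4$ is obtained by maximizing these
effects under an infinite penalty on the defect.

\subsection{Earlier work and open problems}

Several ingredients are borrowed. The periodization of Beltrami coefficients comes from
\cite{AIPP, ivrii}, and Lemma~\ref{local} adapts a compactness argument from
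\cite{ivrii}. The martingale of a Bloch function is due to Makarov \cite{makarov}. Its
variance is compared with an area integral in \cite[Section 3]{ivrii-mak}, by a use of
Green's formula credited there to Nicolau. That comparison has an error of
$\cO(\sqrt n)$ over $n$ generations, whereas we need a bounded error for all stopping
times. The correction in Section~\ref{sec:correction} is the value function of an
optimal stopping problem. It plays the role of a sub-action in the
Ma\~n\'e--Conze--Guivarc'h lemma of ergodic optimization, see e.g.\ \cite{morris}. The
``mean plus variance'' form of $a_4$ is familiar from risk-sensitive control \cite{BB}.
Theorem~\ref{global} applies the Schwarz lemma technique of \cite{smirnov, PS} to a
lower bound.

Smirnov's bound has recently been revisited for other notions of dimension in
\cite{FRY, MY}. For conformal maps with no assumption of quasiconformal extension,
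Binder, Ivrii, Prause and Smirnov \cite{BIPS}, building on two preprints of OpenAI,
proved that the bounded universal spectrum is at most $p^2/4$ on $[-2,2]$. Hedenmalm
\cite{hedenmalm-fold} proved that the maximal asymptotic variance of such maps is less
than $1$. We do not use these results.

The following questions are left open:
\begin{enumerate}
\item What is the sign of $a_4$? We do not show that $a_4\ne0$.
\item Is the remainder in Theorem~\ref{main} actually $\cO(k^6)$?
\end{enumerate}

\section{Preliminaries}

In this section, we express $D(k)$ and $\Sigma^2$ in terms of symmetric Beltrami
coefficients and compute the effect of bisecting an interval. The upper and lower
half-planes are denoted by $\HH$ and $\Hbar$, and $z=x+iy$. Constants are absolute
unless we say otherwise.

\subsection{Symmetric Beltrami coefficients}

For $\|\nu\|_\infty<1$, let $w^\nu$ be the quasiconformal map with Beltrami coefficient
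$\nu$ that fixes $0,1,\infty$. We use the following standard facts \cite{ahlfors, AIM}.
For each $k<1$, the maps $w^\nu$ with $\|\nu\|_\infty\le k$ form a compact and uniformly
quasisymmetric family. The map $w^{\lambda\nu}$ depends holomorphically on $\lambda$, and
\begin{equation}
\label{eq:variation}
\frac{d}{d\lambda}\Big|_{\lambda=0}w^{\lambda\nu}(z)
=-\frac1\pi\int_{\mathbb C}\nu(\zeta)\,\frac{z(z-1)}{\zeta(\zeta-1)(\zeta-z)}\,|d\zeta|^2 .
\end{equation}

Let
$$
\bM=\bigl\{\mu\in L^\infty(\mathbb C):\ \|\mu\|_\infty\le1,\
\mu(\bar z)=\overline{\mu(z)}\bigr\}.
$$
Intervals are taken to be half-open, and $I_0=[0,1)$. For $I=[x_1,x_2)$, we write
$$
L_I(z)=x_1+|I|z,\qquad \mu_I=\mu\circ L_I,\qquad |f(I)|=|f(x_2)-f(x_1)|.
$$
If $\mu\in\bM$, then $\mu_I\in\bM$, and $w^{\lambda\mu_I}$ equals
$w^{\lambda\mu}\circ L_I$ followed by a similarity.

Smirnov \cite{smirnov} proved that the image of $\mathbb R$ under a $k$-quasiconformal
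map of the plane is also its image under a $k$-quasiconformal map whose Beltrami
coefficient satisfies $\nu(\bar z)=-\overline{\nu(z)}$. These coefficients are exactly
$ik\mu$ with $\mu\in\bM$. Hausdorff dimension is M\"obius invariant and countably
stable, so
\begin{equation}
\label{eq:Dk}
D(k)=\sup_{\mu\in\bM}\Hdim w^{ik\mu}(I_0).
\end{equation}

\subsection{The Beurling transform}

For $\mu\in\bM$, let $F_\mu$ be the right side of (\ref{eq:variation}) with
$\nu=\mu\chi_{\Hbar}$. It is continuous on $\mathbb C$, holomorphic on $\HH$, and
vanishes at $0$ and $1$. The function $b_\mu=F_\mu'$ on $\HH$ is the Beurling transform
of $\mu\chi_{\Hbar}$, up to an additive constant, and
\begin{equation}
\label{eq:bprime}
b_\mu'(z)=-\frac2\pi\int_{\Hbar}\frac{\mu(\zeta)}{(\zeta-z)^3}\,|d\zeta|^2,
\qquad b_{\mu_I}'=(b_\mu\circ L_I)'.
\end{equation}
Taking absolute values shows that $\|b_\mu\|_{\mathcal B}\le8/\pi$, where
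$\|b\|_{\mathcal B}=\sup_{\HH}2y|b'(z)|$ is the Bloch seminorm.

We quote the half-plane descriptions of $\Sigma^2$ and $B_k(p)$ from
\cite[Lemma 3.1 and (3.3)]{ivrii}:
\begin{align}
\label{eq:sigmaH}
\Sigma^2&=\sup_{\mu\in\bM}\ \limsup_{y_0\to0^+}\frac1{|\log y_0|}
\int_{I_0\times[y_0,1]}|2y\,b_\mu'(z)|^2\dzy,\\
\label{eq:BH}
B_k(p)&=\sup_{f\in\mathbf H_k}\ \limsup_{y\to0^+}\frac1{|\log y|}
\log\int_0^1|f'(x+iy)^p|\,dx.
\end{align}
Here $\mathbf H_k$ consists of the maps $w^\nu$ with $|\nu|\le k\chi_{\Hbar}$.

\subsection{Observables}

Let $\cD_n$ be the partition of $I_0$ into dyadic intervals of length $2^{-n}$. The left
and right halves of $I$ are denoted by $I^+$ and $I^-$, and $\mu^\pm=\mu_{I_0^\pm}$. We
regard $I_0$ with Lebesgue measure as a probability space, with expectation $\E$. Let
$I_n\in\cD_n$ be the interval that contains the random point, and put $\mu_n=\mu_{I_n}$.
The signs $\eta_n$ defined by $I_{n+1}=I_n^{\eta_n}$ are independent and uniform.

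An \emph{observable} is a bounded function $\phi:\bM\to\mathbb R$. No regularity is
needed, since $\phi(\mu_n)$ is always a step function on $I_0$. We set
$$
S_n\phi(\mu)=\sum_{j=0}^{n-1}\phi(\mu_j),\qquad
\cA_n(\phi)=\sup_{\mu\in\bM}\E\,S_n\phi(\mu).
$$
Conditioning on $I_n$ gives $\cA_{n+m}\le\cA_n+\cA_m$. Hence the \emph{maximal average}
\begin{equation}
\label{eq:fekete}
\cA(\phi):=\lim_{n\to\infty}\frac{\cA_n(\phi)}{n}=\inf_{n\ge1}\frac{\cA_n(\phi)}{n}
\end{equation}
exists.

\subsection{Bisecting an interval}

For $\mu\in\bM$ and $\lambda\in\mathbb D$, write
$$
r_\mu(\lambda)=2w^{\lambda\mu}(1/2)-1=\sum_{j\ge1}r_j(\mu)\lambda^j .
$$
This function omits the values $\pm1$. For real $\lambda$, the map $w^{\lambda\mu}$
commutes with conjugation, so the coefficients $r_j$ are real. By compactness,
$|r_\mu|\le C$ for $|\lambda|\le1/2$, so each $r_j$ is an observable. From
(\ref{eq:variation}),
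\begin{equation}
\label{eq:r1}
r_1(\mu)=\frac1{2\pi}\int_{\mathbb C}
\frac{\mu(\zeta)}{\zeta(\zeta-1)(\zeta-1/2)}\,|d\zeta|^2=4\re F_\mu(1/2).
\end{equation}
Define the observables
$$
q=\tfrac12r_1^2,\qquad v=-r_1r_3-\tfrac12r_2^2-\tfrac14r_1^4,\qquad v^*=r_4+r_1^2r_2 .
$$
We expand $\log(1\pm r)=\frac12\log(1-r^2)\pm\artanh r$ in powers of $\lambda$ and take
real parts at $\lambda=ik$. The odd powers drop out. For $f=w^{ik\mu}$ and small $k$, we
get
\begin{equation}
\label{eq:bisect}
\log\frac{2|f(I^\pm)|}{|f(I)|}=\log|1\pm r_{\mu_I}(ik)|
=k^2(q\mp r_2)+k^4(v\pm v^*)+\cO(k^6).
\end{equation}
The observables on the right are evaluated at $\mu_I$, and the error is uniform in $\mu$
and $I$.

\section{A box lemma for sawtooth regions}

To an interval $I$, we attach the square $T_I=I\times(0,|I|]$ and its top half
$W_I=I\times(|I|/2,|I|]$. By a \emph{partition}, we mean a finite partition $\cP$ of
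$I_0$ into dyadic intervals, possibly of different lengths. It defines a bounded
stopping time $\tau$ by the rule $I_\tau\in\cP$, and a \emph{sawtooth region}
$$
\Omega_\cP=T_{I_0}\setminus\bigcup_{I\in\cP}T_I .
$$
This region is the union of the $W_J$ over the dyadic intervals $J\subset I_0$ that
strictly contain a member of $\cP$. In particular,
\begin{equation}
\label{eq:volume}
\int_{\Omega_\cP}\dzy=\log2\cdot\E\,\tau .
\end{equation}

\subsection{Periodization}

Suppose $\cP\ne\{I_0\}$. Put $\cP^0=\{I_0\}$ and
$\cP^{m+1}=\{L_J(I):J\in\cP^m,\ I\in\cP\}$. The regions $L_J(\Omega_\cP)$ with
$J\in\bigcup_m\cP^m$ tile $T_{I_0}$. Given $\mu\in\bM$, let $\mu^\cP\in\bM$ be the
coefficient that equals $\mu\circ L_J^{-1}$ on each tile $L_J(\Omega_\cP)$ and vanishes
on $\HH\setminus T_{I_0}$. Then
\begin{equation}
\label{eq:per}
(\mu^\cP)_J=\mu\quad\text{on }\Omega_\cP,\qquad J\in\textstyle\bigcup_m\cP^m .
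\end{equation}
For $\cP=\cD_n$, the next lemma is contained in \cite[Lemma 5.1]{ivrii}.

\begin{lemma}
\label{sawtooth}
There is a constant $C$ such that for every $\mu\in\bM$ and every partition $\cP$,
$$
\int_{\Omega_\cP}|2y\,b_\mu'|^2\dzy\ \le\ \Sigma^2\int_{\Omega_\cP}\dzy+C .
$$
\end{lemma}

\begin{proof}
We may assume that $\cP\ne\{I_0\}$. Write $\Omega=\Omega_\cP$, let $\mathcal E(\mu)$ be
the left side, and let $V=\int_\Omega|dz|^2/y$. We first show that
\begin{equation}
\label{eq:schur}
|\mathcal E(\mu)-\mathcal E(\nu)|\le C\qquad
\text{if }\nu\in\bM\text{ and }\nu=\mu\text{ on }\Omega .
\end{equation}
By (\ref{eq:bprime}) and the Bloch bound,
$$
|\mathcal E(\mu)-\mathcal E(\nu)|\le C\int_\Omega|b_\mu'-b_\nu'|\,|dz|^2
\le C\int_\Omega\int_{\HH\setminus\Omega}\frac{|d\zeta|^2\,|dz|^2}{|z-\bar\zeta|^3}.
$$
Any two points $z\in\Omega$ and $\zeta\in\HH\setminus\Omega$ are separated by a square
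$T_I$ with $I\in\cP\cup\{I_0\}$, in the sense that exactly one of them lies in it. The
kernel is symmetric in $z$ and $\zeta$, and by scaling,
$$
\int_{T_I}\int_{\HH\setminus T_I}\frac{|d\zeta|^2\,|dz|^2}{|z-\bar\zeta|^3}=\kappa|I|
$$
with $\kappa$ independent of $I$. For $I=I_0$, the inner integral is at most
$2\pi/\max(y,\min(x,1-x))$, so $\kappa<\infty$. The lengths of the intervals in
$\cP\cup\{I_0\}$ add up to $2$, which proves (\ref{eq:schur}).

Let $C$ be the constant in (\ref{eq:schur}). If $\mathcal E(\mu)\le C$, we are done.
Otherwise, put $\nu=\mu^\cP$. By (\ref{eq:per}) and (\ref{eq:schur}), the average of
$|2y\,b_\nu'|^2$ over each tile, with respect to $|dz|^2/y$, is at least
$(\mathcal E(\mu)-C)/V$. Let $c=\min_{I\in\cP}|I|$. The tiles with $|J|\ge y_0$ cover
$I_0\times[y_0,1]$ and lie in $I_0\times[cy_0,1]$. Therefore
$$
\int_{I_0\times[cy_0,1]}|2y\,b_\nu'|^2\dzy\ \ge\ \frac{\mathcal E(\mu)-C}{V}\,|\log y_0| .
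$$
Letting $y_0\to0$ and using (\ref{eq:sigmaH}) gives $\Sigma^2\ge(\mathcal E(\mu)-C)/V$.
\end{proof}

\subsection{From area integrals to martingales}

Let $b$ be a Bloch function on $\HH$ and $h=\re b$. Since $b$ grows at most
logarithmically near $\mathbb R$, a primitive $F$ of $b$ extends continuously to
$\mathbb R$. For $I=[x_1,x_2)$, set
$$
h_I=\re\frac{F(x_2)-F(x_1)}{|I|}.
$$
Then $h_{I_n}$ is a martingale, which depends real-linearly on $b$.

\begin{lemma}
\label{green}
{\em (i)} For $z\in W_I$, we have $|h_I-h(z)|\le C\|b\|_{\mathcal B}$. In particular,
$|h_{I^\pm}-h_I|\le C\|b\|_{\mathcal B}$.

{\em (ii)} For every partition $\cP$,
$$
\sum_{I\in\cP}|I|\,h_I^2-h_{I_0}^2
=2\int_{\Omega_\cP}y\,|b'|^2\,|dz|^2+\cO\bigl(\|b\|_{\mathcal B}^2\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $\|b\|_{\mathcal B}=1$, so that $y|\nabla h|\le1/2$. For a smooth
function $\psi$ on $\HH$, consider the form
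$$
\omega[\psi]=(\psi-y\psi_y)\,dx+y\psi_x\,dy,\qquad
d\omega[\psi]=y\,\Delta\psi\ dx\wedge dy .
$$
Let $\gamma_I$ be the path from $x_1$ to $x_2$ along the left, top and right sides of
$T_I$, and put $\Phi_I[\psi]=\int_{\gamma_I}\omega[\psi]$. Clearly $\Phi_I[1]=|I|$. By
the Cauchy--Riemann equations, $\omega[h]=d(\re F+y\im b)$. As $yb\to0$ at the ends of
$\gamma_I$, it follows that
\begin{equation}
\label{eq:exact}
\Phi_I[h]=|I|\,h_I .
\end{equation}

(i) Fix $z\in W_I$. The restriction of $\omega[h-h(z)]$ to each side of $\gamma_I$ is
bounded by a constant times arclength. Hence
$|I|(h_I-h(z))=\Phi_I[h-h(z)]=\cO(|I|)$.

(ii) By (i), $|h-h_I|\le C(1+\log(|I|/y))$ on $\gamma_I$. The logarithm is integrable
along the vertical sides, so $\Phi_I[(h-h_I)^2]=\cO(|I|)$. Writing
$h^2=(h-h_I)^2+2h_Ih-h_I^2$ and using (\ref{eq:exact}), we obtain
$$
\Phi_I[h^2]=|I|\,h_I^2+\cO(|I|).
$$
The chain $\gamma_{J^+}+\gamma_{J^-}-\gamma_J$ is the positively oriented boundary of
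$W_J$, and $\Delta h^2=2|b'|^2$. Applying Stokes' theorem on each
$W_J\subset\Omega_\cP$ and summing gives
$$
2\int_{\Omega_\cP}y\,|b'|^2\,|dz|^2=\sum_{I\in\cP}\Phi_I[h^2]-\Phi_{I_0}[h^2].
$$
The claim follows because $\sum_{I\in\cP}|I|=1$.
\end{proof}

Now take $b=b_\mu$. By (\ref{eq:r1}) and the scaling relation in (\ref{eq:bprime}),
\begin{equation}
\label{eq:jump}
h_{I^\pm}-h_I=\pm\tfrac12r_1(\mu_I).
\end{equation}
The square of this jump is $q(\mu_I)/2$. Since martingale increments are orthogonal,
Lemma~\ref{green}(ii) becomes
\begin{equation}
\label{eq:q-area}
\E\,S_\tau q(\mu)=\int_{\Omega_\cP}|2y\,b_\mu'|^2\dzy+\cO(1).
\end{equation}
From now on, $\Lambda=\Sigma^2\log2$. Combining (\ref{eq:q-area}) with
(\ref{eq:volume}) and Lemma~\ref{sawtooth}, we find that
\begin{equation}
\label{eq:stopping}
\E\bigl[S_\tau q(\mu)-\tau\Lambda\bigr]\le C
\qquad\text{for all }\mu\in\bM\text{ and all partitions}.
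\end{equation}
In particular, $\cA(q)\le\Lambda$. The opposite inequality follows from
(\ref{eq:sigmaH}) and (\ref{eq:q-area}) with $\cP=\cD_n$. Thus
\begin{equation}
\label{eq:Aq}
\cA(q)=\Lambda .
\end{equation}

\section{The correction and the defect}
\label{sec:correction}

Define the \emph{correction} $u$ and the \emph{defect} $\delta$ by
\begin{align}
u(\mu)&=\sup_{\cP}\ \E\bigl[S_\tau q(\mu)-\tau\Lambda\bigr],\\
\label{eq:defect}
\delta(\mu)&=\Lambda-q(\mu)+u(\mu)-\tfrac12\bigl(u(\mu^+)+u(\mu^-)\bigr).
\end{align}

\begin{lemma}
\label{defect}
The functions $u$ and $\delta$ are non-negative observables, and $\cA(-\delta)=0$.
\end{lemma}

\begin{proof}
The trivial partition shows that $u\ge0$, and (\ref{eq:stopping}) shows that $u\le C$.
Any two partitions can be rescaled to $I_0^+$ and $I_0^-$ and joined into a partition of
$I_0$. Optimizing over the two separately gives
$$
u(\mu)\ge q(\mu)-\Lambda+\tfrac12\bigl(u(\mu^+)+u(\mu^-)\bigr),
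$$
that is, $\delta\ge0$. Finally, (\ref{eq:defect}) telescopes to
$$
\E\,S_n\delta(\mu)=n\Lambda-\E\,S_nq(\mu)+u(\mu)-\E\,u(\mu_n),
$$
so $\cA(-\delta)=\cA(q)-\Lambda=0$.
\end{proof}

\begin{remark}
The best partitions of the two halves may have different depths. This is why rectangular
boxes do not suffice.
\end{remark}

For an observable $\phi$, we define the \emph{constrained maximal average}
$$
\cA^*(\phi)=\inf_{T>0}\cA(\phi-T\delta).
$$
Since $\cA(-T\delta)=0$, it is finite and $|\cA^*(\phi)|\le\|\phi\|_\infty$.

\begin{lemma}
\label{calibrated}
For every observable $\phi$ and every $n\ge1$, there is a $\mu\in\bM$ such that
$$
S_n\delta(\mu)\le1\ \text{ everywhere on }I_0
\qquad\text{and}\qquad \E\,S_n\phi(\mu)\ge n\cA^*(\phi)-1 .
$$
\end{lemma}

\begin{proof}
Let $T=2^n(2n\|\phi\|_\infty+1)$. By (\ref{eq:fekete}),
$\cA_n(\phi-T\delta)\ge n\cA^*(\phi)$. Hence some $\mu$ satisfies
$$
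\E\,S_n\phi(\mu)-T\,\E\,S_n\delta(\mu)\ge n\cA^*(\phi)-1 .
$$
This gives the second assertion, and also $\E\,S_n\delta(\mu)\le2^{-n}$. The first
assertion follows because $S_n\delta(\mu)$ is non-negative and constant on the intervals
of $\cD_n$.
\end{proof}

Given $f=w^{ik\mu}$, we measure the image of $I$ by its \emph{corrected size}
$$
\ell(I)=|f(I)|\cdot e^{k^2u(\mu_I)}.
$$
Introduce the observable
$$
\xi(\mu)=\tfrac12\bigl(u(\mu^+)-u(\mu^-)\bigr)-r_2(\mu).
$$
By (\ref{eq:defect}), the expansion (\ref{eq:bisect}) turns into
\begin{equation}
\label{eq:key}
\log\frac{2\ell(I^\pm)}{\ell(I)}
=k^2(\Lambda-\delta\pm\xi)+k^4(v\pm v^*)+\cO(k^6),
\end{equation}
with the observables again evaluated at $\mu_I$. We will prove Theorem~\ref{main} with
\begin{equation}
\label{eq:a4}
a_4=\Sigma^4+\frac{\cA^*(g)}{\log2},\qquad\text{where }\ g=v+\tfrac12\xi^2 .
\end{equation}

\section{Locality and fractal approximation}

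For lower bounds, we have to turn a coefficient that is good for $n$ generations into
one that is good forever. Here we estimate the cost of doing so. We write
$\square_n=\Omega_{\cD_n}=I_0\times(2^{-n},1]$.

\subsection{Local observables}

For $R\ge1$, let $U_R=\{z:|z|<R,\ |\im z|>1/R\}$. For an observable $\phi$, put
$$
m_\phi(R)=\sup\bigl\{|\phi(\mu)-\phi(\nu)|:\ \mu,\nu\in\bM,\ \mu=\nu\text{ on }U_R\bigr\}.
$$
We call $\phi$ \emph{local} if $m_\phi(R)\to0$ as $R\to\infty$. The kernel in
(\ref{eq:r1}) has simple poles on $\mathbb R$ and decays like $|\zeta|^{-3}$. The
integral of its modulus over $\mathbb C\setminus U_R$ is therefore
$\cO(R^{-1}\log 2R)$, and so
\begin{equation}
\label{eq:q-local}
m_q(R)\le CR^{-1/2}.
\end{equation}
For the other observables, no rate is needed.

\begin{lemma}
\label{local}
The observables $r_j$ and $v$ are local. So is
$\phi_k(\mu)=\frac12\log|1-r_\mu(ik)^2|$ for each fixed $k<1$.
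\end{lemma}

\begin{proof}
Fix $k_0<1$. Consider two sequences of maps $w_m=w^{\lambda_m\mu^{(m)}}$ and
$\hat w_m=w^{\lambda_m\nu^{(m)}}$, where $|\lambda_m|\le k_0$ and
$\mu^{(m)}=\nu^{(m)}$ on $U_{R_m}$ with $R_m\to\infty$. Pass to any subsequence along
which $w_m\to w$ and $\hat w_m\to\hat w$. The map $\hat w_m\circ w_m^{-1}$ is conformal
on $w_m(U_{R_m})$, and this set eventually contains any given compact subset of
$\mathbb C\setminus w(\mathbb R)$. Hence the quasiconformal map $\hat w\circ w^{-1}$ is
conformal off $w(\mathbb R)$, which has zero area. As it fixes $0,1,\infty$, it is the
identity.

It follows that $\sup_{|\lambda|\le k_0}|r_\mu(\lambda)-r_\nu(\lambda)|\to0$ as
$R\to\infty$, uniformly over the pairs that agree on $U_R$. By the Cauchy estimates, the
$r_j$ are local, and then so is $v$. For $\phi_k$, we use in addition that
$|1\pm r_\mu(ik)|$ is bounded away from $0$ and $\infty$ by compactness.
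\end{proof}

A probability measure $Q$ on $\cD_n$ will be called \emph{balanced} if
$Q(I^\pm)\le\frac34Q(I)$ for all $I\in\cD_j$ with $j<n$. We write $\E_Q$ for the
expectation when $I_n$ has law $Q$.

\begin{lemma}
\label{compare}
Suppose $\mu,\nu\in\bM$ agree on $\square_n$ and $Q$ is balanced. If $\phi$ is local,
then
$$
\E_Q\sum_{j<n}|\phi(\mu_j)-\phi(\nu_j)|=o(n),\qquad n\to\infty,
$$
uniformly in $\mu,\nu,Q$. For $\phi=q$, the left side is $\cO(1)$.
\end{lemma}

\begin{proof}
The first and last intervals of $\cD_{\lfloor j/2\rfloor}$ have total mass at most
$2(3/4)^{\lfloor j/2\rfloor}$. If $J\in\cD_j$ lies in neither of them, its distance to
$\{0,1\}$ is at least $2^{j/2}|J|$. In that case, for $R=\min(2^{j/2},2^{n-j})$, the set
$L_J(U_R)$ is contained in the union of $\square_n$ and its reflection. Thus
$\mu_J=\nu_J$ on $U_R$. The left side is therefore at most
$$
\sum_{j<n}\Bigl(m_\phi(2^{j/2})+m_\phi(2^{n-j})
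+4\|\phi\|_\infty(3/4)^{\lfloor j/2\rfloor}\Bigr).
$$
This is $o(n)$ for local $\phi$, and it is bounded for $\phi=q$ by (\ref{eq:q-local}).
\end{proof}

\subsection{Dimensions of periodic quasicircles}

For a balanced measure $Q$ on $\cD_n$ and $\nu\in\bM$, define the entropy and the
Lyapunov exponent by
$$
H_Q=-\E_Q\log Q(I_n),\qquad \chi_Q(\nu)=-\E_Q\log|w^{ik\nu}(I_n)| .
$$

\begin{lemma}
\label{dimension}
Let $\mu\in\bM$ and $\chi>0$. Suppose that $\chi_Q(\nu)\le\chi$ for every $\nu\in\bM$
that agrees with $\mu$ on $\square_n$. Then $D(k)\ge H_Q/\chi$.
\end{lemma}

\begin{proof}
Let $f=w^{ik\mu^\cP}$ with $\cP=\cD_n$. Let $Q^\infty$ be the measure on $I_0$ under
which the digits in base $2^n$ are independent with law $Q$. It has no atoms, and
$-\frac1m\log Q^\infty(I_{mn})\to H_Q$ almost surely. The variables
$-\log\bigl(|f(I_{(m+1)n})|/|f(I_{mn})|\bigr)$ are uniformly bounded. By (\ref{eq:per}),
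their conditional expectations given $I_{mn}$ are at most $\chi$. The strong law of
large numbers for martingales gives
$$
\limsup_{m\to\infty}\Bigl(-\frac1m\log|f(I_{mn})|\Bigr)\le\chi
\qquad Q^\infty\text{-almost surely}.
$$

Fix $0<s<H_Q/\chi$. There is then a set $K$ of positive measure such that
$Q^\infty(I)\le|f(I)|^s$ for all sufficiently short $2^n$-adic intervals $I$ that meet
$K$. A Borel set $E\subset K$ of small positive diameter is covered by at most two such
intervals, each meeting $E$ and of length at most $2^n\diam E$. By quasisymmetry,
$$
Q^\infty(E)\le C(n,k,s)\,(\diam f(E))^s .
$$
The mass distribution principle yields $\Hdim f(K)\ge s$, and (\ref{eq:Dk}) finishes the
proof.
\end{proof}

\section{The fourth order term}

In this section, we prove Theorem~\ref{main} with the constant (\ref{eq:a4}).

\subsection{The upper bound}

Fix $a>a_4$ and set $s=1+\Sigma^2k^2+ak^4$. We show that $D(k)\le s$ for small $k$. By
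the definition of $\cA^*$, we can fix $T>0$, $N\ge1$ and $c>0$ so that
\begin{equation}
\label{eq:choice}
\cA_N(g-T\delta)\le N(a-\Sigma^4)\log2-c .
\end{equation}
In this subsection, the implied constants may depend on $a$ and $N$, but not on $\mu$ or
$k$. For $\mu\in\bM$, we have
$$
\sum_{I\in\cD_N}\Bigl(\frac{\ell(I)}{\ell(I_0)}\Bigr)^s=\E\,e^Y,\qquad
Y=s\log\frac{2^N\ell(I_N)}{\ell(I_0)}-(s-1)N\log2 .
$$
Put
$$
A=S_N\delta(\mu),\qquad M=\sum_{j<N}\eta_j\,\xi(\mu_j),\qquad
M^*=\sum_{j<N}\eta_j\,v^*(\mu_j).
$$
Then $A\ge0$, $\E M=\E M^*=0$ and $\E M^2=\E\,S_N(\xi^2)$. Summing (\ref{eq:key}) over
$N$ generations and recalling that $\Lambda=\Sigma^2\log2$, we get
$$
Y=k^2(M-A)+k^4\Bigl[S_Nv+M^*+\Sigma^2(M-A)-N(a-\Sigma^4)\log2\Bigr]+\cO(k^6).
$$
Since $e^Y=1+Y+Y^2/2+\cO(k^6)$,
\begin{align*}
\E\,e^Y=1&+k^4\Bigl[\E\,S_Ng-N(a-\Sigma^4)\log2\Bigr]\\
&-k^4\,\E\Bigl[A\bigl(k^{-2}+\Sigma^2+M-A/2\bigr)\Bigr]+\cO(k^6).
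\end{align*}
Both $|M|$ and $A$ are at most $CN$, so the factor that multiplies $A$ exceeds $T$ when
$k$ is small. Using $A\ge0$ and (\ref{eq:choice}), we conclude that
$$
\E\,e^Y\le1-ck^4+\cO(k^6)\le1
$$
for all $\mu\in\bM$, provided that $k\le k(a)$.

Applying this to $\mu_J$ for each $J\in\cD_{mN}$ shows that
$\sum_{I\in\cD_{mN}}\ell(I)^s$ is non-increasing in $m$. For $f=w^{ik\mu}$,
quasisymmetry gives $\diam f(I)\le C\ell(I)$. Hence $f(I_0)$ has finite $s$-dimensional
Hausdorff measure, and $D(k)\le s$ by (\ref{eq:Dk}).

\subsection{The lower bound}

Let $n=\lceil k^{-3}\rceil$, so that
\begin{equation}
\label{eq:n}
k^2=o(nk^4)\qquad\text{and}\qquad nk^4\to0\qquad\text{as }k\to0 .
\end{equation}
Let $\mu$ be given by Lemma~\ref{calibrated} for this $n$ and $\phi=g$. Define a
probability measure $Q$ on $\cD_n$ by
$$
Q(I^\pm)=\tfrac12\bigl(1\pm k^2\xi(\mu_I)\bigr)\,Q(I).
$$
It is balanced for small $k$, and
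\begin{equation}
\label{eq:drift}
\E_Q[\eta_j\mid I_j]=k^2\xi(\mu_j).
\end{equation}
Consider the bounded quantities
$$
\alpha=\frac{\E_Q\,S_n(\xi^2)(\mu)}{n\log2},\qquad
\beta=\frac{\E_Q\,S_nv(\mu)}{n\log2}.
$$

\medskip\noindent\emph{Step 1: Averages under $Q$.}
The density of $Q$ with respect to Lebesgue measure is
$Z=\prod_{j<n}(1+k^2\eta_j\xi(\mu_j))$. It satisfies $\E Z=1$ and
$\E Z^2\le(1+Ck^4)^n$. By (\ref{eq:n}), $\E|Z-1|\to0$. As $|S_ng|\le Cn$, it follows
that $\E_Q\,S_ng(\mu)=\E\,S_ng(\mu)+o(n)$. Our choice of $\mu$ now gives
\begin{equation}
\label{eq:alphabeta}
\beta+\frac\alpha2\ \ge\ \frac{\cA^*(g)}{\log2}-o(1).
\end{equation}

\medskip\noindent\emph{Step 2: Entropy.}
The distribution $(\frac{1+t}2,\frac{1-t}2)$ has entropy $\log2-t^2/2+\cO(t^4)$. By the
chain rule for entropy,
$$
\frac{H_Q}{n\log2}=1-\frac\alpha2\,k^4+\cO(k^8).
$$

\medskip\noindent\emph{Step 3: Lyapunov exponent.}
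For $f=w^{ik\mu}$, we have $\log|f(I_n)|=\log(\ell(I_n)/\ell(I_0))+\cO(k^2)$. We sum
(\ref{eq:key}) and use (\ref{eq:drift}) together with $0\le S_n\delta(\mu)\le1$:
$$
\chi_Q(\mu)=n\log2-nk^2\Lambda-k^4\,\E_Q\,S_n(\xi^2+v)(\mu)+\cO(k^2+nk^6).
$$
For an arbitrary $\nu\in\bM$, and the same measure $Q$, (\ref{eq:bisect}) and
(\ref{eq:drift}) give
$$
\chi_Q(\nu)=n\log2-\E_Q\sum_{j<n}
\Bigl[k^2q(\nu_j)-k^4\xi(\mu_j)\,r_2(\nu_j)+k^4v(\nu_j)\Bigr]+\cO(nk^6).
$$
Here $\nu$ enters only through the local observables $q$, $r_2$ and $v$. If $\nu=\mu$ on
$\square_n$, Lemma~\ref{compare} shows that
$\chi_Q(\nu)-\chi_Q(\mu)=\cO(k^2)+o(nk^4)$. By (\ref{eq:n}), uniformly over such $\nu$,
$$
\frac{\chi_Q(\nu)}{n\log2}=1-\Sigma^2k^2-(\alpha+\beta)k^4+o(k^4).
$$

\medskip
Lemma~\ref{dimension} now yields
$$
D(k)\ \ge\ \frac{1-\alpha k^4/2}{1-\Sigma^2k^2-(\alpha+\beta)k^4}-o(k^4)
\ =\ 1+\Sigma^2k^2+\Bigl(\Sigma^4+\beta+\frac\alpha2\Bigr)k^4-o(k^4).
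$$
By (\ref{eq:alphabeta}), the coefficient of $k^4$ is at least $a_4-o(1)$. Together with
the upper bound, this proves Theorem~\ref{main}. \qed

\section{A lower bound for all $k$}

\begin{proof}[Proof of Theorem~\ref{global}]
By (\ref{eq:Aq}), we can choose for each $n$ a coefficient $\mu=\mu^{(n)}$ with
$\E\,S_nq(\mu)=n\Lambda+o(n)$. Since $r_\nu$ omits $\pm1$ for every $\nu\in\bM$, the
function
$$
\mathcal L_n(\lambda)
=1-\frac1{2n\log2}\,\E\sum_{j<n}\log\bigl(1-r_{\mu_j}(\lambda)^2\bigr)
=1+\frac{\E\,S_nq(\mu)}{n\log2}\,\lambda^2+\dots
$$
is holomorphic in $\mathbb D$. Its Taylor coefficients are real, and
\begin{equation}
\label{eq:ReL}
\re\mathcal L_n(\lambda)=-\frac{\E\log|w^{\lambda\mu}(I_n)|}{n\log2}.
\end{equation}
Suppose $|\lambda|\le k_0<1$. By quasisymmetry, $|w^{\lambda\mu}(I)|^2$ is comparable to
the area of $w^{\lambda\mu}(T_I)$. Hence
$\sum_{I\in\cD_n}|w^{\lambda\mu}(I)|^2\le C(k_0)$, and Jensen's inequality gives
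$\re\mathcal L_n(\lambda)\ge1/2-C'(k_0)/n$. A subsequence of $\mathcal L_n$ therefore
converges locally uniformly to a function
$\mathcal L(\lambda)=1+\Sigma^2\lambda^2+\dots$ with real coefficients and
$\re\mathcal L\ge1/2$.

Fix $k$ and let $Q$ be the uniform measure on $\cD_n$. Then
$\chi_Q(\nu)=n\log2-\E\,S_n\phi_k(\nu)$. If $\nu=\mu^{(n)}$ on $\square_n$,
Lemmas~\ref{local} and~\ref{compare} and (\ref{eq:ReL}) show that
$\chi_Q(\nu)=n\log2\cdot\re\mathcal L_n(ik)+o(n)$. Applying Lemma~\ref{dimension} and
letting $n\to\infty$ along the subsequence, we get
$$
D(k)\ge\frac1{\re\mathcal L(ik)} .
$$

Define $G$ on $\mathbb D$ by
$G(\lambda^2)=\frac12(\mathcal L(\lambda)+\mathcal L(-\lambda))$. Then
$G(-k^2)=\re\mathcal L(ik)$. Also $\re G\ge1/2$, which means that $|1-1/G|\le1$. By the
Schwarz lemma, $1-1/G(\zeta)=\zeta\psi(\zeta)$ with $|\psi|\le1$. Here
$\psi(0)=\Sigma^2$, and $\psi$ is real on $(-1,1)$. The Schwarz--Pick inequality gives
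$$
D(k)\ \ge\ 1+k^2\psi(-k^2)\ \ge\ 1+k^2\cdot\frac{\Sigma^2-k^2}{1-\Sigma^2k^2}.
$$
The right side equals $1+\Sigma^2k^2-(1-\Sigma^4)k^4+\cO(k^6)$. The bounds on $a_4$
follow from this and $\Sigma^2\ge0.879$.
\end{proof}

\section{Application to integral means}

\begin{proof}[Proof of Theorem~\ref{means}]
We may assume that $p\ne0$. Set $\theta=k|p|\le1$. The maps in $\mathbf H_k$ are exactly
the maps $f=w^{t\mu\chi_{\Hbar}}$ with $\mu\in\bM$ and $t=\theta/p$. For fixed $\mu$ and
$z\in\HH$, the quantity $2yf''(z)/f'(z)$ is a holomorphic function of $t\in\mathbb D$,
bounded by $6$ by Koebe's theorem. It vanishes at $t=0$, where its derivative is
$2y\,b_\mu'(z)$. The Schwarz lemma gives
$$
\|p\log f'-\theta\,b_\mu\|_{\mathcal B}\le Ck\theta .
$$
Let $h_I$ now denote the martingale of the Bloch function $p\log f'$. By
(\ref{eq:jump}) and Lemma~\ref{green}(i), we have $h_{I^\pm}-h_I=\pm d_I$ with
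$d_I=\frac\theta2r_1(\mu_I)+\cO(k\theta)$. Put
$$
X_n=h_{I_n}-h_{I_0}+\frac{\theta^2}4\bigl(u(\mu_n)-u(\mu)+S_n\delta(\mu)\bigr).
$$
By (\ref{eq:defect}),
$$
\E\bigl[e^{X_{n+1}-X_n}\mid I_n\bigr]
=\exp\Bigl(\frac{\theta^2}4\bigl(\Lambda-q(\mu_n)\bigr)\Bigr)
\cosh\Bigl(\frac\theta2\,r_1(\mu_n)+\cO(k\theta+\theta^2)\Bigr).
$$
Since $\log\cosh d=d^2/2+\cO(d^4)$ and $r_1^2=2q$, the terms containing $q$ cancel.
Iterating, we find that
\begin{equation}
\label{eq:EX}
\log\E\,e^{X_n}=\frac{n\theta^2}4\bigl(\Lambda+\cO(k+\theta)\bigr)
\qquad\text{for every }\mu\in\bM .
\end{equation}
On the other hand, Lemma~\ref{green}(i) and the boundedness of $u$ show that for
$2^{-n-1}<y\le2^{-n}$,
\begin{equation}
\label{eq:Ip}
\int_0^1\Bigl|\Bigl(\frac{f'(x+iy)}{f'(i)}\Bigr)^p\Bigr|\,dx
\ \asymp\ \E\exp\Bigl(X_n-\frac{\theta^2}4S_n\delta(\mu)\Bigr),
\end{equation}
with absolute constants. As $\delta\ge0$, the upper bound for $B_k(p)$ follows from
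(\ref{eq:BH}), (\ref{eq:EX}) and (\ref{eq:Ip}).

For the lower bound, Lemma~\ref{calibrated} provides for each $N$ a coefficient with
$S_N\delta\le1$ everywhere. For the corresponding map $f_N\in\mathbf H_k$ and all
$n\le N$, the left side of (\ref{eq:Ip}) at $y=2^{-n}$ is at least
$$
c\,\exp\Bigl(\frac{n\theta^2}4\bigl(\Lambda-C(k+\theta)\bigr)\Bigr).
$$
A subsequence of $f_N$ converges locally uniformly to a map in $\mathbf H_k$. The limit
satisfies the same estimate for every $n$, and (\ref{eq:BH}) gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlfors} L.~V.~Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed.,
University Lecture Series 38, Amer. Math. Soc., 2006.

\bibitem{astala} K.~Astala, \emph{Area distortion of quasiconformal mappings},
Acta Math. 173 (1994), 37--60.

\bibitem{AIPP} K.~Astala, O.~Ivrii, A.~Per\"al\"a, I.~Prause, \emph{Asymptotic variance
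of the Beurling transform}, Geom. Funct. Anal. 25 (2015), 1647--1687.

\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin, \emph{Elliptic partial differential
equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem{BP} J.~Becker, Ch.~Pommerenke, \emph{On the Hausdorff dimension of
quasicircles}, Ann. Acad. Sci. Fenn. Ser. A I Math. 12 (1987), 329--333.

\bibitem{BIPS} I.~Binder, O.~Ivrii, I.~Prause, S.~Smirnov, \emph{Brennan's conjecture
and the universal integral means spectrum}, arXiv:2610.23853.

\bibitem{BB} A.~Biswas, V.~S.~Borkar, \emph{Ergodic risk-sensitive control -- a survey},
arXiv:2301.00224.

\bibitem{FRY} A.~Fuhrer, T.~Ransford, M.~Younsi, \emph{Holomorphic motions, dimension,
area and quasiconformal mappings}, arXiv:2302.07743.

\bibitem{hedenmalm} H.~Hedenmalm, \emph{Bloch functions, asymptotic variance, and
geometric zero packing}, Amer. J. Math. 142 (2020), 267--321.

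\bibitem{hedenmalm-fold} H.~Hedenmalm, \emph{Geometric folding and maximal asymptotic
variance}, arXiv:2611.09697.

\bibitem{ivrii} O.~Ivrii, \emph{Quasicircles of dimension $1+k^2$ do not exist},
arXiv:1511.07240.

\bibitem{ivrii-mak} O.~Ivrii, \emph{On Makarov's principle in conformal mapping},
arXiv:1604.05619.

\bibitem{makarov} N.~G.~Makarov, \emph{Probability methods in the theory of conformal
mappings}, Leningrad Math. J. 1 (1990), 1--56.

\bibitem{MY} K.~Menssen, M.~Younsi, \emph{Holomorphic motions, Assouad dimension and
quasiconformal mappings}, arXiv:2609.19522.

\bibitem{morris} I.~D.~Morris, \emph{The Ma\~n\'e--Conze--Guivarc'h lemma for
intermittent maps of the circle}, Ergodic Theory Dynam. Systems 29 (2009), 1603--1611.

\bibitem{PS} I.~Prause, S.~Smirnov, \emph{Quasisymmetric distortion spectrum},
Bull. Lond. Math. Soc. 43 (2011), 267--277.

\bibitem{smirnov} S.~Smirnov, \emph{Dimension of quasicircles}, Acta Math. 205 (2010),
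189--197.

\end{thebibliography}

\end{document}
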